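\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\pr}[1]{\operatorname{\mathbf{P}}\left(#1\right)}
\newcommand{\tdet}{T_{\mathrm{det}}}
\newcommand{\ldet}{\lambda_{\mathrm{det}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of finite-speed escape\\ among moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles start from a Poisson point process of intensity $\lambda$ on $\Z^d$, $d\geq 2$, and perform independent continuous-time simple random walks. A target that knows their trajectories tries never to share a site with any of them. Sidoravicius and Stauffer proved that, under any positive speed limit, the target succeeds with positive probability once $\lambda$ is small enough. We give a short, self-contained proof of this theorem. The escape route is the upper boundary of an explicit random subset of $\Z^2$, and its existence follows from a union bound and one estimate for a single random walk.
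\newline
\newline
\emph{Keywords and phrases.} Poisson point process, target detection, Lipschitz percolation, first moment method.
\newline
MSC 2010 \emph{subject classifications.} Primary 82C43; Secondary 60G55, 60K35.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $d\geq 2$ and $\lambda>0$. At time $0$, put an independent Poisson number of \emph{particles}, with mean $\lambda$, on each site of $\Z^d$. The particles then move as independent simple symmetric random walks with jump rate $1$. We write $(\zeta(t))_{t\geq 0}$ for such a walk started at the origin.

A \emph{target} also moves on $\Z^d$. Given a speed limit $S>0$, let $\mathcal{P}_S$ be the set of right-continuous step functions $g\colon\R_+\to\Z^d$ that start at the origin, jump only between nearest neighbors, and satisfy
\begin{equation}\label{eq:speed}
   \|g(t+\xi)-g(t)\|\leq \xi S\vee 1 \qquad\text{for all $t\geq 0$ and $\xi>0$.}
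\end{equation}
(The class used in~\cite{SS15} is formally a little larger, which can only help the target.) The target picks $g\in\mathcal{P}_S$ with full knowledge of the particles' trajectories, so $g$ is in general random. Its \emph{detection time} $\tdet(g)$ is the infimum of the times $t$ at which some particle occupies $g(t)$. The critical density is
$$
   \ldet(S)=\inf\big\{\lambda>0\colon \pr{\tdet(g)<\infty}=1\text{ for every such choice of }g\big\}.
$$
Stauffer~\cite{Stauffer15} showed that at high density detection is certain, even with no speed limit. Our purpose is to give a simpler proof of the complementary result, which is due to Sidoravicius and Stauffer~\cite[Theorem~1.1]{SS15}.

\begin{theorem}\label{thm:main}
   The critical density $\ldet(S)$ is strictly positive for every $S>0$.
\end{theorem}

\begin{remark}
   The proof gives $\ldet(S)\geq c\,(S\wedge 1)^5$ for an absolute constant $c>0$, and shows that the probability of escape tends to $1$ as $\lambda\to 0$. Theorem~\ref{thm:main} is extended in~\cite{SS15} to Brownian particles in $\R^d$. We recover that extension in Section~\ref{sec:brownian}.
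\end{remark}

\medskip

\noindent{\bf Related work.} For targets that move independently of the particles, the tail of the detection time is studied in~\cite{DGRS,PSSS}. Two later papers treat variants of the escape problem. Baldasso and Teixeira~\cite{BT18} use multi-scale renormalization to handle a target on $\Z$ that may make long jumps. Mart\'inez and Panizo~\cite{MP25} construct, in discrete time, a strategy that does not look into the future, but whose speed is bounded only in mean.

The proof of Theorem~\ref{thm:main} in~\cite{SS15} explores space-time level by level. At each level it thins out the particles already seen, dominates the new ones by independent Poisson variables, and gives each of them a region of influence, defined through the last time a walk is outside a cone. A domination theorem of Holroyd and Martin~\cite{HM14} then yields a comparison with supercritical oriented percolation. None of these steps is needed here. We do keep the starting point of~\cite{SS15}: the target runs away from the origin at linear speed inside a plane, so that diffusing particles cannot keep up with it.

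We borrow two further ideas. The first comes from the work of Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS} on Lipschitz percolation, and is a form of the Peierls argument. They obtain an open surface from the upper boundary of the set reached by paths that descend freely but climb only at closed sites. Exponential weighting by height also appears there. The second is the counting of chains of distinct Poisson points, which is standard in continuum percolation; see~\cite{Hall85,GT18}. We combine the two by letting one climbing step cross the whole trace of a particle. A shortest path then uses each particle at most once, and this removes the dependence between sites from the problem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

Since $\mathcal{P}_S$ increases with $S$, we may assume that $S\leq 1$. Set $\tau=2/S$. The target will stay in the plane of the first two coordinates, which we identify with $\Z^2$. Let $e_1=(1,0)$, $e_2=(0,1)$ and $v=(-1,1)$.

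The \emph{level} of a site $x=(a,b)\in\Z^2$ is $a+b$. If $x$ has level $n\geq 0$, let
$$
   T_x=[n\tau,(n+1)\tau],
$$
and say that a particle \emph{hits} $x$ if it occupies $x$ at some time in $T_x$. Sites of negative level are never hit. We allow two kinds of moves on $\Z^2$:
\begin{itemize}
   \item a \emph{free move} goes from $x$ to $x+e_1$ or to $x-e_2$;
   \item a \emph{lift} goes from $x$ to $y+v$, provided that one and the same particle hits both $x$ and $y$ (the case $y=x$ is allowed).
\end{itemize}
These are not moves of the target. They serve only to define the set
$$
   D=\{x\in\Z^2\colon \text{$x$ can be reached from the origin by finitely many moves}\}.
$$

\begin{proposition}\label{pro:chains}
   There is a finite constant $C=C(S)$ such that, for all $\lambda>0$,
   $$
      \pr{v\in D}\leq \sum_{k\geq 1}(C\lambda)^k .
   $$
\end{proposition}

\noindent Given the proposition, the target escapes by following the upper boundary of $D$.

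\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
   If $\lambda<1/(2C)$, then $v\notin D$ with positive probability. We work on this event. For $n\geq 0$, consider the integers $b$ for which $(n-b,b)\in D$. One of them is $0$, by free moves from the origin. None of them exceeds $n$, because free moves lead from $(n-b,b)$ to $v$ whenever $b>n$. Let $b_n$ be the largest one, and put $z_n=(n-b_n,b_n)$. In particular, $z_0=0$.

   Since $z_n+e_1\in D$, we have $b_{n+1}\geq b_n$. Since $z_{n+1}-e_2\in D$, we have $b_n\geq b_{n+1}-1$. Hence $z_{n+1}-z_n\in\{e_1,e_2\}$. Moreover, no particle hits $z_n$: otherwise a lift would give $z_n+v\in D$, contradicting the maximality of $b_n$. Therefore the trajectory
   $$
      g(t)=z_{\lfloor t/\tau\rfloor}
   $$
   is never detected. If $g$ jumps $j\geq 2$ times in $(t,t+\xi]$, then $\xi\geq (j-1)\tau\geq j/S$. Thus~\eqref{eq:speed} holds and $g\in\mathcal{P}_S$. We conclude that $\ldet(S)\geq 1/(2C)$.
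\end{proof}

\section{Proof of Proposition~\ref{pro:chains}}\label{sec:prop}

Here is the idea. A lift between sites at distance $r$ requires a particle to travel distance $r$ in a time of order $r$, so it costs a factor $\lambda$ times an exponentially small function of $r$. These costs multiply when the lifts use different particles. Free moves cost nothing, but they all lead away from $v$, so their number is bounded in terms of the lengths of the lifts.

We turn to the details. Write $|(a,b)|=|a|+|b|$ and set $\theta=1/(8\tau)$. For $x,y\in\Z^2$, let $m(x,y)$ be the expected number of particles that hit both $x$ and $y$.

\begin{lemma}\label{lem:twopoint}
   With $C_1=4(1+\tau)$, we have $m(x,y)\leq C_1\lambda\, e^{-2\theta|x-y|}$ for all $x,y\in\Z^2$.
\end{lemma}
\begin{proof}
   We may assume that both levels are nonnegative. They differ by at most $r=|x-y|$, so $T_x\cup T_y$ lies in an interval of length $(r+1)\tau$.

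   At all times, each site carries $\lambda$ particles on average. So the expected number of particles at $x$ at the start of $T_x$ is $\lambda$, and the expected number of jumps into $x$ during $T_x$ is $\lambda\tau$. Hence on average at most $\lambda(1+\tau)$ particles hit $x$, and the same holds for $y$. Apply the strong Markov property when a particle first hits one of the two sites. Adding the two possible orders and using the symmetry of the walk, we get
   $$
      m(x,y)\leq 2\lambda(1+\tau)\,\pr{\zeta(t)=y-x\text{ for some }t\leq (r+1)\tau}.
   $$

   Choose $\sigma\in\{-1,1\}^2\times\{0\}^{d-2}$ with $\sigma\cdot(y-x)=r$, and let $\beta=4\theta=1/(2\tau)\leq 1/4$. The process $\sigma\cdot\zeta(t)$ makes symmetric $\pm1$ steps at rate $2/d\leq 1$. So $e^{\beta\sigma\cdot\zeta(t)}$ is a submartingale, with mean at most $e^{t(\cosh\beta-1)}\leq e^{t\beta^2}$. By Doob's maximal inequality, the probability above is at most
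   \[
      e^{-\beta r+(r+1)\tau\beta^2}=e^{\beta/2}e^{-\beta r/2}\leq 2e^{-2\theta r}.\qedhere
   \]
\end{proof}

The trajectories of the particles form a Poisson point process on path space; call its intensity measure $\mu$. We use the following case of the multivariate Mecke formula~\cite[Theorem~4.4]{LP17}. For measurable sets of paths $A_1,\ldots,A_k$, the expected number of $k$-tuples of \emph{distinct} particles whose trajectories lie in $A_1,\ldots,A_k$, respectively, equals $\prod_{i=1}^k\mu(A_i)$. By Markov's inequality, for any fixed sites $x_1,y_1,\ldots,x_k,y_k$,
\begin{equation}\label{eq:mecke}
   \pr{\begin{array}{c}\text{there are distinct particles $u_1,\ldots,u_k$}\\ \text{such that $u_i$ hits $x_i$ and $y_i$ for each $i$}\end{array}}\leq \prod_{i=1}^k m(x_i,y_i).
\end{equation}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:chains}}]
   Define the \emph{height} of a site by $h(a,b)=b-a$. Each free move lowers the height by $1$, and $h(v)=2$.

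   Suppose that $v\in D$, and take a sequence of moves from $0$ to $v$ with the smallest possible number $k$ of lifts. Then $k\geq 1$. Let the $i$th lift go from $x_i$ to $y_i+v$, and let $u_i$ be a particle that hits both $x_i$ and $y_i$. \emph{The particles $u_1,\ldots,u_k$ are distinct.} Indeed, if $u_i=u_j$ with $i<j$, then a single lift leads from $x_i$ to $y_j+v$, contradicting the minimality of $k$.

   Let $w_i=y_i-x_i$. Let $q_i$ be the total displacement of the free moves just before the $i$th lift; that is, $q_1=x_1$ and $q_i=x_i-(y_{i-1}+v)$ for $i\geq 2$. Then $q_i$ lies in the quadrant $Q=\{(a,b)\in\Z^2\colon a\geq 0\geq b\}$, and the sequence $(q_i,w_i)_{i\leq k}$ determines all the sites $x_i,y_i$. The last lift ends at $\sum_{i=1}^k(q_i+w_i+v)$. This site has positive height, because free moves lead from it to $v$. Since $h(q_i)=-|q_i|$ and $h(w_i)\leq|w_i|$, it follows that
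   \begin{equation}\label{eq:budget}
      \sum_{i=1}^k\big(|w_i|+2-|q_i|\big)\geq 0 .
   \end{equation}

   Now take a union bound over $k$ and over all sequences in $(Q\times\Z^2)^k$ that satisfy~\eqref{eq:budget}. The indicator of~\eqref{eq:budget} is at most $\prod_{i=1}^k e^{\theta(|w_i|+2-|q_i|)}$. So~\eqref{eq:mecke} and Lemma~\ref{lem:twopoint} give
   $$
      \pr{v\in D}
      \leq\sum_{k\geq 1}\ \sum_{(q_i,w_i)_{i\leq k}}\ \prod_{i=1}^k C_1\lambda\, e^{-2\theta|w_i|}\,e^{\theta(|w_i|+2-|q_i|)}
      =\sum_{k\geq 1}(C\lambda)^k,
   $$
   where the inner sum runs over all of $(Q\times\Z^2)^k$, and
   \[
      C=C_1e^{2\theta}\sum_{q\in Q}e^{-\theta|q|}\sum_{w\in\Z^2}e^{-\theta|w|}<\infty.\qedhere
   \]
\end{proof}

\noindent Since $C_1\leq 12/S$, $\theta=S/16$, and each of the last two sums is $O(\theta^{-2})$, we have $C=O(S^{-5})$. This gives the bound on $\ldet(S)$ stated in the introduction.

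\section{Brownian motions on $\R^d$}\label{sec:brownian}

Now let the particles start from a Poisson point process of intensity $\lambda$ on $\R^d$, $d\geq 2$, and follow independent standard Brownian motions. The target moves continuously with speed at most $S$, and is detected when some particle is within distance $1$ of it. Only one definition changes: a particle \emph{hits} $x\in\Z^2$ if it comes within distance $2$ of $x$ at some time in $T_x$.

On the event $v\notin D$, Section~\ref{sec:theorem} again produces an oriented path $z_0,z_1,\ldots$ of sites that are not hit. During $T_{z_n}$, let the target move along the segment from $z_n$ to $z_{n+1}$ at speed $1/\tau\leq S$. It stays within distance $1$ of $z_n$, so it is never detected.

The proof of Proposition~\ref{pro:chains} uses only~\eqref{eq:mecke}, which holds for any Poisson process, and Lemma~\ref{lem:twopoint}. So it remains to check the lemma, with $\zeta$ now a Brownian motion. By stationarity, the expected number of particles that hit a site of nonnegative level is $\lambda V$, where $V<\infty$ is the expected volume of the $2$-neighborhood of $\zeta([0,\tau])$. To pass from within distance $2$ of $x$ to within distance $2$ of $y$, a particle must increase its scalar product with $\sigma$ by at least $r-4\sqrt2\geq r-6$. The submartingale $e^{\beta\sigma\cdot\zeta(t)}$ has mean exactly $e^{t\beta^2}$, so Doob's inequality gives the same bound as before, multiplied by $e^{6\beta}$. Thus Lemma~\ref{lem:twopoint} holds with $C_1=4Ve^{6\beta}$, and Theorem~\ref{thm:main} follows in this setting too.

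\end{document}
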